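\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=purple]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{gl}(1|1)}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\bla}{{\bm\lambda}}
\newcommand{\bLa}{{\bm\Lambda}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\vSi}{\varSigma}

\begin{document}

\title[Completeness of Bethe ansatz via exterior powers]{Completeness of Bethe ansatz for $\gl(1|1)$ Gaudin models\\ via exterior powers}
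\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lu's description of the Bethe algebra of the $\g$ Gaudin model on a tensor product of polynomial evaluation modules. After the lowering current is divided by the central current, the singular subspace becomes the exterior algebra of $\C[t]/(\varphi)$ for an explicit polynomial $\varphi$, and the Hamiltonians become power sums. Cyclicity, the Frobenius property, the bijection between eigenspaces and monic divisors of $\varphi$, and the dimensions of generalized eigenspaces then follow by linear algebra. Multiple roots of $\varphi$ need no separate treatment. The argument also covers non-polynomial weights, gives a formula for every eigenvector, and proves the graded version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Bethe ansatz for Gaudin models associated with the Lie superalgebras $\gl(m|n)$ was developed in \cite{MVY15}. For $\g$, it says that eigenvectors of the Hamiltonians come from monic divisors of a single polynomial $\varphi$. When $\varphi$ has multiple roots, the Hamiltonians may have Jordan blocks and the usual Bethe vectors may vanish. It was conjectured in \cite[Conjecture 8.3]{HMVY} that the divisors still label the eigenvectors. Lu \cite{Lu22} proved this by determining the algebra of Hamiltonians, or Bethe algebra, completely. The purpose of this paper is to give a direct proof of his theorem.

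\medskip

Here is the statement. Take non-zero polynomial weights $\bla^{(s)}=(\alpha_s,\beta_s)$ and distinct complex numbers $b_s$, $1\le s\le k$, and put
\[
\zeta(x)=\sum_{s=1}^k\frac{\alpha_s+\beta_s}{x-b_s},\qquad \varphi(x)=\zeta(x)\prod_{s=1}^k(x-b_s).
\]
Consider the singular vectors in $\bigotimes_s L_{\bla^{(s)}}(b_s)$ that lie $l$ steps below the highest weight. The following holds on this space, see Theorem \ref{thm:main}.
\begin{itemize}
\item The image of the Bethe algebra is the algebra of functions on the scheme of monic divisors of $\varphi$ of degree $l$. It is a Frobenius algebra of dimension $\binom{k-1}{l}$.
\item The space is the regular representation of this algebra. Hence the model is perfectly integrable in the terminology of \cite{Lu20}.
\item Each monic divisor $y$ of degree $l$ gives a one-dimensional eigenspace, and there are no other eigenspaces. The corresponding generalized eigenspace has dimension $\prod_a\binom{\Mult_a(\varphi)}{\Mult_a(y)}$, where $\Mult_a$ is the order of vanishing at $a$.
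\end{itemize}

Our main tool is the normalized current
\[
\theta(x)=\frac{e_{21}(x)}{\zeta(x)}=\theta_{-1}+\theta_0x^{-1}+\theta_1x^{-2}+\cdots .
\]
The raising operator $e_{12}$ acts as the derivative in $\theta_{-1}$, so the other coefficients create exactly the singular vectors. These coefficients obey the linear recursion with characteristic polynomial $\varphi$. Finally, the transfer matrix, also divided by $\zeta(x)$, yields generators $Q_r$ of the image of the Bethe algebra such that $[Q_r,\theta_s]=\theta_{r+s}$ for $r,s\ge0$. Thus our space is $\ext^l(\C[t]/(\varphi))$, and $Q_r$ acts as $t_1^r+\dots+t_l^r$. What remains is linear algebra.

The same argument gives an explicit eigenvector for every divisor (Corollary \ref{cor:vector}). Applied over a ring of symmetric polynomials, it also gives the other main theorem of \cite{Lu22}, which is a graded version of the first (Theorem \ref{thm:graded}). We do not discuss the results of \cite{Lu22} on higher transfer matrices.

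\medskip

The proof in \cite{Lu22} follows the method of \cite{MTV09,LM21}. It starts from the completeness of the Bethe ansatz for generic parameters \cite{MVY15}, proves the graded theorem by comparing characters, descends to tensor products through Weyl modules, and finds the multiplicities by deformation. Cheong and Lam \cite{CL25} later obtained cyclicity and the Frobenius property for all $\gl(m|n)$, using odd reflections and Berezinians to reduce to the theorems for $\gl(r)$; see \cite{CCL26} for an extension to unitarizable modules. Our proof uses none of these results.

Several ingredients are not new. The description of exterior powers in Lemma \ref{lem:LT} is due to Laksov and Thorup \cite{LT07,LT09}, see also \cite{GS09}; we include a short proof. The commutator computed in Proposition \ref{prop:key} is a normalized form of the usual exchange relation of the algebraic Bethe ansatz, cf. \cite{KM01}. Deducing one-dimensionality of eigenspaces from the Frobenius property is standard, see \cite{MTV09,Lu20}. Our contribution is the identification of the Bethe algebra module with an exterior power, which replaces the passage from generic to special parameters.

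\medskip

Section \ref{sec:prelim} sets up the model, and Section \ref{sec:ext} contains the linear algebra. The theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lie superalgebra $\g$ and its modules}
All brackets are supercommutators. The Lie superalgebra $\g$ has a basis consisting of even elements $e_{11},e_{22}$ and odd elements $e_{12},e_{21}$. The element $c=e_{11}+e_{22}$ is central, and
\[
[e_{22},e_{21}]=e_{21},\quad [e_{22},e_{12}]=-e_{12},\quad [e_{12},e_{21}]=c,\quad [e_{12},e_{12}]=[e_{21},e_{21}]=0.
\]
A vector has \emph{weight} $(\alpha,\beta)$ if $e_{11}$ and $e_{22}$ act on it by $\alpha$ and $\beta$. It is \emph{singular} if $e_{12}$ kills it. We write $(M)^\sing_{\bla}$ for the space of singular vectors of weight $\bla$ in a module $M$.

A weight $\bla=(\alpha,\beta)\in\C^2$ is \emph{non-degenerate} if $\alpha+\beta\ne0$. In this case the irreducible module $L_\bla$ with even singular vector $v_\bla$ of weight $\bla$ has the basis $v_\bla,\ e_{21}v_\bla$. The non-zero \emph{polynomial} weights are those with $\alpha\in\Z_{>0}$ and $\beta\in\Z_{\ge0}$, so they are non-degenerate. The zero weight gives the trivial module, which can be dropped from a tensor product.

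\subsection{Current superalgebra and Bethe algebra}
Let $\g[t]=\g\otimes\C[t]$. For $X\in\g$, put $X[r]=X\otimes t^r$ and $X(x)=\sum_{r\ge0}X[r]x^{-r-1}$. We identify $X$ with $X[0]$. The identity
\begin{equation}\label{eq:divided}
u^{-m-1}-x^{-m-1}=(x-u)\sum_{r+s=m}x^{-r-1}u^{-s-1}\qquad (m,r,s\ge 0)
\end{equation}
turns the relations $[X[r],Y[s]]=[X,Y][r+s]$ into
\begin{equation}\label{eq:current}
(x-u)\,[X(x),Y(u)]=[X,Y](u)-[X,Y](x).
\end{equation}

The \emph{Gaudin transfer matrix} is
\[
\mathscr H(x)=\tfrac12\big(e_{11}(x)^2-e_{12}(x)e_{21}(x)+e_{21}(x)e_{12}(x)-e_{22}(x)^2\big).
\]
The \emph{Bethe algebra} $\mc B\subset \mathrm U(\g[t])$ is the unital subalgebra generated by the coefficients of $c(x)$ and $\mathscr H(x)$. Since $[e_{12}(x),e_{21}(x)]=-c'(x)$, we have
\begin{equation}\label{eq:HT}
\mathscr H(x)=\tfrac12c'(x)+\tfrac12c(x)^2-\mc T(x),\qquad
\mc T(x):=c(x)e_{22}(x)-e_{21}(x)e_{12}(x).
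\end{equation}
So $\mc B$ is also generated by the coefficients of $c(x)$ and $\mc T(x)$.

\subsection{Tensor products of evaluation modules}\label{sec:tensor}
Fix $k\ge1$, distinct complex numbers $\bm b=(b_1,\dots,b_k)$, and non-degenerate weights $\bLa=(\bla^{(1)},\dots,\bla^{(k)})$, where $\bla^{(s)}=(\alpha_s,\beta_s)$. Put $n_s=\alpha_s+\beta_s$ and $n=\sum_sn_s$. We assume $n\ne0$, which is automatic for polynomial weights.

The $\g[t]$-module $L_\bLa(\bm b)$ is the space $\bigotimes_sL_{\bla^{(s)}}$ with the action
\[
X(x)=\sum_{s=1}^k\frac{X^{(s)}}{x-b_s}.
\]
Here $X^{(s)}$ is $X$ acting in the $s$-th factor with the usual sign rule, and rational functions are expanded at infinity. Let $v=\bigotimes_sv_{\bla^{(s)}}$ and
\begin{equation}\label{eq:data}
\begin{gathered}
\alpha(x)=\sum_{s=1}^k\frac{\alpha_s}{x-b_s},\qquad \beta(x)=\sum_{s=1}^k\frac{\beta_s}{x-b_s},\qquad \zeta(x)=\alpha(x)+\beta(x),\\
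P(x)=\prod_{s=1}^k(x-b_s),\qquad \varphi(x)=P(x)\zeta(x).
\end{gathered}
\end{equation}
The polynomial $\varphi$ has degree $k-1$ and leading coefficient $n$.

\section{Exterior powers and factorization algebras}\label{sec:ext}

Let $R$ be a commutative $\C$-algebra. Only $R=\C$ is needed for Theorem \ref{thm:main}.

\subsection{The algebra $\mc F_l(\psi)$}
Let $\psi\in R[x]$ be monic of degree $m$, and let $0\le l\le m$. Consider the polynomials with indeterminate coefficients
\[
f(x)=x^l+f_1x^{l-1}+\dots+f_l,\qquad g(x)=x^{m-l}+g_1x^{m-l-1}+\dots+g_{m-l}.
\]
The \emph{factorization algebra} $\mc F_l(\psi)$ is the quotient of $R[f_1,\dots,f_l,g_1,\dots,g_{m-l}]$ by the ideal generated by the coefficients of $fg-\psi$. Writing $f(x)=\prod_{j=1}^l(x-t_j)$, we identify $R[f_1,\dots,f_l]$ with $S=R[t_1,\dots,t_l]^{\fkS_l}$. The power sums $\pi_r=\sum_jt_j^r$ generate the $R$-algebra $S$, and
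\[
\frac{f'(x)}{f(x)}=\sum_{r\ge0}\pi_rx^{-r-1}.
\]

Put $A=R[t]/(\psi(t))$. Define operators $D_r$, $r\ge0$, on $\ext^l_R R[t]$ and on $\ext^l_RA$ by
\[
D_r(p_1\wedge\dots\wedge p_l)=\sum_{i=1}^lp_1\wedge\dots\wedge t^rp_i\wedge\dots\wedge p_l .
\]
Let $\omega=1\wedge t\wedge\dots\wedge t^{l-1}$, and let $\Delta=\det(t_j^{i-1})_{i,j=1}^l$ be the Vandermonde determinant.

\begin{lem}[\cite{LT07,LT09}]\label{lem:LT}
The $R$-algebra $\mc F_l(\psi)$ is generated by the $\pi_r$. The formula
\[
p_1\wedge\dots\wedge p_l\longmapsto \det\big(p_i(t_j)\big)/\Delta
\]
defines an isomorphism of $R$-modules $\ext^l_RA\to\mc F_l(\psi)$. It sends $\omega$ to $1$ and turns $D_r$ into multiplication by $\pi_r$.
\end{lem}
\begin{proof}
The case $l=0$ is trivial, so let $l\geq1$. Let $h(x)=\sum_{i=0}^{l-1}h_ix^i\in S[x]$ be the remainder of $\psi$ on division by $f$. The relation $fg=\psi$ says that $g$ is the quotient and that $h=0$. Hence $\mc F_l(\psi)=S/(h_0,\dots,h_{l-1})$, which proves the first claim.

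The map $p_1\wedge\dots\wedge p_l\mapsto\det(p_i(t_j))$ identifies $\ext^l_RR[t]$ with the module $S\Delta$ of skew-symmetric polynomials. It sends $\omega$ to $\Delta$ and turns $D_r$ into multiplication by $\pi_r$. The kernel $K$ of $\ext^l_RR[t]\to\ext^l_RA$ is spanned by the elements $\psi q\wedge p_2\wedge\dots\wedge p_l$. It is stable under all $D_r$, so it is an $S$-submodule of $S\Delta$. Since $\psi(t_j)=h(t_j)$, linearity of the determinant in its first row gives
\[
\psi q\wedge p_2\wedge\dots\wedge p_l=\sum_{i=0}^{l-1}h_i\cdot\big(t^iq\wedge p_2\wedge\dots\wedge p_l\big).
\]
Thus $K\subset(h_0,\dots,h_{l-1})\Delta$. Now fix $i$, take $q=1$, and let $p_2,\dots,p_l$ be the monomials $1,t,\dots,t^{l-1}$ with $t^i$ omitted. The right hand side is then $\pm h_i\Delta$. Therefore $K=(h_0,\dots,h_{l-1})\Delta$.
\end{proof}

\subsection{The spectrum of $\mc F_l(\psi)$}
Let $R=\C$. A finite-dimensional commutative algebra is \emph{Frobenius} if it has a non-degenerate symmetric bilinear form for which all multiplication operators are self-adjoint. For a character $\chi$, the \emph{eigenspace} (resp. \emph{generalized eigenspace}) in a module consists of the vectors killed by $\ker\chi$ (resp. by some power of $\ker\chi$).

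By definition, a character of $\mc F_l(\psi)$ is a factorization of $\psi$ into monic polynomials of degrees $l$ and $m-l$. So the characters are the maps $\chi_y\colon f\mapsto y,\ g\mapsto\psi/y$, where $y$ runs over the monic divisors of $\psi$ of degree $l$.

\begin{lem}\label{lem:spectrum}
The algebra $\mc F=\mc F_l(\psi)$ is Frobenius of dimension $\binom ml$. In its regular representation, the eigenspace of each $\chi_y$ is one-dimensional, and the generalized eigenspace is a cyclic module of dimension
$\prod_{a\in\C}\binom{\Mult_a(\psi)}{\Mult_a(y)}$.
\end{lem}
\begin{proof}
Identify $\mc F$ with $\ext^lA$ by Lemma \ref{lem:LT}. This gives the dimension.

For $p,q\in A$, let $\langle p,q\rangle$ be the coefficient of $t^{m-1}$ in the remainder of $pq$ modulo $\psi$. This form is non-degenerate, since a polynomial of degree $d<m$ pairs non-trivially with $t^{m-1-d}$. Hence the symmetric form
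\[
\langle p_1\wedge\dots\wedge p_l,\ q_1\wedge\dots\wedge q_l\rangle=\det\big(\langle p_i,q_j\rangle\big)
\]
on $\ext^lA$ is non-degenerate. As $\langle t^rp,q\rangle=\langle p,t^rq\rangle$, expanding the determinant shows that each $D_r$ is self-adjoint. The $D_r$ commute and generate all multiplication operators, so $\mc F$ is Frobenius.

The eigenspace of $\chi_y$ is the orthogonal complement of the ideal $\ker\chi_y$, which has codimension one. So it is a line. The generalized eigenspace is a direct summand of $\mc F$, hence a quotient of $\mc F$, hence cyclic.

Finally, write $\psi=\prod_{i=1}^m(x-a_i)$ and $q_i=\prod_{j<i}(t-a_j)$. Then $q_1,\dots,q_m$ is a basis of $A$, and $tq_i=a_iq_i+q_{i+1}$, where $q_{m+1}=0$ in $A$. Take the basis $\bigwedge_{i\in I}q_i$ of $\ext^lA$, indexed by the $l$-element subsets $I\subset\{1,\dots,m\}$, and order it by increasing $\sum_{i\in I}i$. In this basis all $D_r$ are triangular, with diagonal entries $\sum_{i\in I}a_i^r$. So the character in position $I$ of the diagonal is $\chi_{y_I}$, where $y_I=\prod_{i\in I}(x-a_i)$. The dimension of the generalized eigenspace of $\chi_y$ is therefore the number of $I$ with $y_I=y$. This number is the stated product.
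\end{proof}

\section{Main theorems}\label{sec:main}

\subsection{Tensor products}
Keep the notation and assumptions of Section \ref{sec:tensor}. For $0\le l\le k-1$, put
\[
\mc M_{l,\bLa,\bm b}=(L_\bLa(\bm b))^\sing_{(n-d-l,\,d+l)},\qquad d=\sum_{s=1}^k\beta_s .
\]
(In \cite{Lu22} the weights are shifted so that all $\beta_s$ vanish, and this weight is written $(n-l,l)$.) Proposition \ref{prop:key} will show that these spaces are $\mc B$-invariant and that their sum is the whole singular subspace. Let $\mc B_{l,\bLa,\bm b}$ be the image of $\mc B$ in $\End(\mc M_{l,\bLa,\bm b})$.

Write $\varphi(x)=n\big(x^{k-1}+\sum_{i=1}^{k-1}(-1)^i\varepsilon_ix^{k-1-i}\big)$, and let $\sigma_i$ denote the elementary symmetric polynomials. For polynomial weights, the next statement is \cite[Theorem 4.8]{Lu22}.

\begin{thm}\label{thm:main}
Let $0\le l\le k-1$.
\begin{enumerate}
\item There is an isomorphism of algebras
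\[
\mc B_{l,\bLa,\bm b}\cong\C[w_1,\dots,w_{k-1}]^{\fkS_l\times\fkS_{k-l-1}}\big/\langle\sigma_i(\bm w)-\varepsilon_i\rangle_{i=1,\dots,k-1}.
\]
\item This algebra is Frobenius, and $\mc M_{l,\bLa,\bm b}$ is its regular representation.
\item It has dimension $\binom{k-1}{l}$ and is a maximal commutative subalgebra of $\End(\mc M_{l,\bLa,\bm b})$.
\item All $\mc B$-eigenspaces in $\mc M_{l,\bLa,\bm b}$ are one-dimensional.
\item They are in bijection with the monic divisors $y$ of $\varphi$ of degree $l$. On the eigenspace attached to $y$, the transfer matrix $\mathscr H(x)$ acts by
\[
\mc E_y(x)=\frac12\zeta'(x)-\zeta(x)\frac{y'(x)}{y(x)}+\frac{\alpha(x)^2-\beta(x)^2}{2}.
\]
\item All generalized $\mc B$-eigenspaces in $\mc M_{l,\bLa,\bm b}$ are cyclic $\mc B$-modules.
\item The one attached to $y$ has dimension $\displaystyle\prod_{a\in\C}\binom{\Mult_a(\varphi)}{\Mult_a(y)}$.
\end{enumerate}
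\end{thm}

The function $\mc E_y$ determines $y$, and $c(x)$ acts by scalars. So the theorem contains the conjecture of \cite{HMVY}: every eigenspace of $\mathscr H(x)$ in the singular subspace is a line, and these lines correspond to the monic divisors of $\varphi$.

It is pointed out in \cite[Section 8.2]{HMVY} that multiple roots of $y$ should be handled by taking derivatives of Bethe vectors. We obtain the following formula, in which $e_{21}(x)$ is regarded as a rational function.

\begin{cor}\label{cor:vector}
The eigenspace attached to $y$ is spanned by the vector
\[
\bigg(\prod_{a:\,y(a)=0}\ \prod_{j=0}^{\Mult_a(y)-1}(\partial_x^{\,j}e_{21})(a)\bigg)v,
\]
with the factors in any order. In particular, this vector is well defined and non-zero.
\end{cor}

\subsection{The space $\mc V^\fkS$}\label{sec:VS}
Now let $n$ be a positive integer. The vector representation $\C^{1|1}=L_{(1,0)}$ has the basis $v_1=v_{(1,0)}$, $v_2=e_{21}v_1$. Put
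\[
\mc V=(\C^{1|1})^{\otimes n}\otimes\C[z_1,\dots,z_n],\qquad v^+=v_1^{\otimes n},
\]
and grade $\mc V$ by $\deg z_s=1$. Let $\g[t]$ act by $X[r]=\sum_sz_s^rX^{(s)}$. Let $\fkS_n$ act by simultaneously permuting the variables and the tensor factors, with the sign rule. The two actions commute, so the space of invariants $\mc V^\fkS$ is a graded $\g[t]$-module.

For $0\le l\le n-1$, let $\mc M_l=(\mc V^\fkS)^\sing_{(n-l,l)}$, and let $\mc B_l$ be the image of $\mc B$ in $\End(\mc M_l)$. Define operators $B_i$ on $\mc M_l$ and a vector $\mathfrak u_l\in\mc M_l$ by
\[
\prod_{s=1}^n(x-z_s)\,\mc T(x)=\sum_{i\ge2}B_ix^{n-i},\qquad
\mathfrak u_l=e_{12}[0]e_{21}[0]e_{21}[1]\cdots e_{21}[l]\,v^+ .
\]

Let $\mc O_l=\C[f_1,\dots,f_l,g_1,\dots,g_{n-l-1},\vSi_n]$, where each generator has degree equal to its index. With $f,g$ as in Section \ref{sec:ext} for $m=n-1$, define $\vSi_1,\dots,\vSi_{n-1}$ and $G_1,\dots,G_{n-2}$ by
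\[
nfg=nx^{n-1}+\sum_{i=1}^{n-1}(-1)^i(n-i)\vSi_ix^{n-1-i},\qquad
nf'g=nlx^{n-2}+\sum_{i=1}^{n-2}G_ix^{n-2-i}.
\]
We make $\mc O_l$ a $\C[\bm z]^{\fkS_n}$-algebra by $\sigma_j(\bm z)\mapsto\vSi_j$. The next statement is \cite[Theorem 4.7]{Lu22}.

\begin{thm}\label{thm:graded}
Let $0\le l\le n-1$.
\begin{enumerate}
\item There is a unique isomorphism of graded algebras $\eta_l\colon\mc O_l\to\mc B_l$ with $\eta_l(G_i)=B_{i+2}$ and $\eta_l(\vSi_j)=\sigma_j(\bm z)$ for all $i,j$. It is $\C[\bm z]^{\fkS_n}$-linear.
\item The map $\mc O_l\to\mc M_l$, $F\mapsto\eta_l(F)\mathfrak u_l$, is bijective and raises degrees by $l(l+1)/2$. It identifies $\mc M_l$ with the regular representation of $\mc O_l$.
\end{enumerate}
\end{thm}

\section{Proof of main theorems}\label{sec:proof}

\subsection{The basic isomorphism}
Both theorems come from one computation. Let $R$ be a commutative $\C$-algebra. Let $P\in R[x]$ be monic of degree $k\geq 1$, and let $\varphi\in R[x]$ have degree $k-1$ and leading coefficient $n\in\C^\times$. Put $\zeta=\varphi/P=nx^{-1}+\cdots$. Let $L$ be an $R$-module with an $R$-linear action of $\g[t]$, and let $v\in L$. Assume the following.
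\begin{itemize}
\item[(a)] On $L$, we have $c(x)=\zeta(x)$, and $P(x)e_{21}(x)$ is a polynomial in $x$.
\item[(b)] We have $e_{12}(x)v=0$ and $e_{22}(x)v=\beta(x)v$ for some $\beta(x)\in x^{-1}\C[[x^{-1}]]$.
\item[(c)] The vectors $e_{21}[r_1]\cdots e_{21}[r_l]v$, where $l\geq0$ and $0\le r_1<\dots<r_l\le k-1$, form an $R$-basis of $L$.
\end{itemize}
The basis vectors with a given $l$ span a weight space. Let $M_l$ be the kernel of $e_{12}$ in that weight space. Put $A=R[t]/(\varphi(t))$, and define operators on $L$ by
\[
\theta(x)=\zeta(x)^{-1}e_{21}(x)=\sum_{r\ge-1}\theta_rx^{-r-1}.
\]
The $\theta_r$ anticommute, because the $e_{21}[r]$ do. For $p\in R[t]$, let $\theta[p]$ be the coefficient of $u^{-1}$ in $p(u)\theta(u)$. Thus $\theta[t^r]=\theta_r$ for $r\ge0$.

\begin{prop}\label{prop:key}
We have $M_l=0$ for $l\ge k$. For $0\le l\le k-1$, the map
\[
\Theta\colon\ext^l_RA\to M_l,\qquad p_1\wedge\dots\wedge p_l\mapsto\theta[p_1]\cdots\theta[p_l]\,v,
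\]
is an isomorphism of $R$-modules. The coefficients of $\mc T(x)$ preserve $M_l$, and
\begin{equation}\label{eq:key}
\Theta^{-1}\,\mc T(x)\,\Theta=\zeta(x)\Big(\beta(x)+\sum_{r\ge0}D_rx^{-r-1}\Big).
\end{equation}
\end{prop}
\begin{proof}
By (a), $\varphi(u)\theta(u)=P(u)e_{21}(u)$ is a polynomial. So $\theta[p]=0$ whenever $\varphi$ divides $p$, and $\Theta$ is a well-defined map to $L$.

Since $\zeta(x)^{-1}=x/n+\cdots$, we have
\begin{equation}\label{eq:triangular}
\theta_{r-1}\in n^{-1}e_{21}[r]+\sum_{j<r}R\,e_{21}[j],\qquad r\ge0.
\end{equation}
By (c), the ordered monomials in $\theta_{-1},\theta_0,\dots,\theta_{k-2}$ applied to $v$ therefore form a basis of $L$. The relation $[e_{12},e_{21}(u)]=\zeta(u)$ gives $[e_{12},\theta(u)]=1$, that is,
\[
[e_{12},\theta_{-1}]=1,\qquad [e_{12},\theta_r]=0\quad(r\ge0).
\]
As $e_{12}v=0$, the operator $e_{12}$ deletes $\theta_{-1}$ from the monomials that contain it and kills the others. So the monomials of length $l$ in $\theta_0,\dots,\theta_{k-2}$, applied to $v$, form a basis of $M_l$. They are the images of the standard basis of $\ext^l_RA$. This proves the first two claims.

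Now put
\[
Q(x)=\zeta(x)^{-1}\mc T(x)-\beta(x)=e_{22}(x)-\beta(x)-\theta(x)e_{12}(x)=\sum_{r\ge0}Q_rx^{-r-1}.
\]
By (b), $Q_rv=0$. Dividing \eqref{eq:current} by $\zeta(u)$, we get
\[
(x-u)[e_{22}(x),\theta(u)]=\theta(u)-\frac{\zeta(x)}{\zeta(u)}\theta(x),\qquad
(x-u)[e_{12}(x),\theta(u)]=1-\frac{\zeta(x)}{\zeta(u)}.
\]
Also $[\theta(x)e_{12}(x),\theta(u)]=\theta(x)[e_{12}(x),\theta(u)]$, because $\theta(x)$ and $\theta(u)$ anticommute. Hence
\[
(x-u)[Q(x),\theta(u)]=\theta(u)-\theta(x).
\]
Apply \eqref{eq:divided} to the right hand side and cancel $x-u$, which is not a zero divisor in $\End(L)[[x^{-1},u^{-1}]][x,u]$. We obtain $[Q_r,\theta_s]=\theta_{r+s}$ for $r,s\ge0$, that is,
\[
[Q_r,\theta[p]]=\theta[t^rp].
\]
Moving $Q_r$ to the right through $\theta[p_1]\cdots\theta[p_l]$ now gives $Q_r\Theta=\Theta D_r$. This is \eqref{eq:key}.
\end{proof}

\begin{cor}\label{cor:key}
For $0\le l\le k-1$, there is an isomorphism of $R$-modules $M_l\cong\mc F_l(\varphi/n)$ under which $\theta_0\cdots\theta_{l-1}v$ corresponds to $1$ and $\mc T(x)$ becomes multiplication by
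\begin{equation}\label{eq:Tf}
\zeta(x)\Big(\beta(x)+\frac{f'(x)}{f(x)}\Big).
\end{equation}
The $R$-subalgebra of $\End(M_l)$ generated by the coefficients of $\mc T(x)$ is $\mc F_l(\varphi/n)$, acting on itself by multiplication.
\end{cor}
\begin{proof}
The first claim combines Proposition \ref{prop:key} and Lemma \ref{lem:LT}. Since $\zeta(x)$ is invertible in $R((x^{-1}))$, the coefficients of \eqref{eq:Tf} generate the same $R$-algebra as the $\pi_r$. By Lemma \ref{lem:LT}, this is all of $\mc F_l(\varphi/n)$.
\end{proof}

\subsection{The case of tensor products}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $R=\C$ and $L=L_\bLa(\bm b)$, with the data \eqref{eq:data}. Conditions (a) and (b) are immediate. The operators $e_{21}^{(1)},\dots,e_{21}^{(k)}$ anticommute, and their ordered monomials applied to $v$ form a basis of $L$. The operators $e_{21}[r]=\sum_sb_s^re_{21}^{(s)}$, $0\le r\le k-1$, are obtained from them by an invertible Vandermonde matrix. This gives (c).

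The series $c(x)$ acts by scalars. So Corollary \ref{cor:key} identifies $\mc B_{l,\bLa,\bm b}$ with $\mc F_l(\varphi/n)$, and $\mc M_{l,\bLa,\bm b}=M_l$ with its regular representation.

The substitution $f=\prod_{i\le l}(x-w_i)$, $g=\prod_{i>l}(x-w_i)$ identifies $\C[f_i,g_j]$ with $\C[\bm w]^{\fkS_l\times\fkS_{k-l-1}}$. It turns the coefficients of $fg-\varphi/n$ into $\pm(\sigma_i(\bm w)-\varepsilon_i)$. This proves (i).

An operator on a commutative algebra that commutes with all multiplications is multiplication by its value at $1$. This gives the maximality in (iii). By \eqref{eq:HT} and \eqref{eq:Tf}, the character $\chi_y$ sends $\mathscr H(x)$ to
\[
\tfrac12\zeta'+\tfrac12\zeta^2-\zeta\beta-\zeta\,y'/y=\mc E_y .
\]
The remaining claims in (ii)--(vii) are Lemma \ref{lem:spectrum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vector}]
The ideal $J\subset A$ generated by $\varphi/y$ is isomorphic to $\C[t]/(y)$. The operator $D_r$ acts on the line $\ext^lJ$ by the trace of $t^r$ on $J$, which is $\sum_a\Mult_a(y)a^r=\chi_y(\pi_r)$. So $\Theta(\ext^lJ)$ is the eigenspace attached to $y$.

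By partial fractions, the polynomials $\varphi(t)/(t-a)^{j+1}$, where $y(a)=0$ and $0\le j<\Mult_a(y)$, form a basis of $J$. Since $\varphi(u)\theta(u)=P(u)e_{21}(u)$ is a polynomial,
\[
\theta\big[\varphi/(t-a)^{j+1}\big]=\frac1{j!}\,\partial_x^{\,j}\big(P(x)e_{21}(x)\big)\Big|_{x=a}.
\]
We have $P(a)\ne0$, because $\varphi(b_s)=n_sP'(b_s)\ne0$ for all $s$. By the Leibniz rule, the right hand side is a non-zero multiple of $(\partial_x^{\,j}e_{21})(a)$ plus a combination of lower derivatives at $a$. The lower derivatives drop out of the product by anticommutativity.
\end{proof}

\subsection{The case of $\mc V^\fkS$}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Take
\[
R=\C[\bm z]^{\fkS_n},\quad L=\mc V^\fkS,\quad v=v^+,\quad k=n,\quad P=\prod_{s=1}^n(x-z_s),\quad \varphi=P',\quad\beta=0.
\]
Conditions (a) and (b) are immediate. Condition (c) is known from \cite[Section 3]{LM21}; we derive it from Lemma \ref{lem:LT}.

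Let $0\le l\le n$. Up to signs, $\fkS_n$ permutes the standard basis vectors of weight $(n-l,l)$ in $(\C^{1|1})^{\otimes n}$ transitively. The line through $e_{21}^{(1)}\cdots e_{21}^{(l)}v^+$ has stabilizer $\fkS_l\times\fkS_{n-l}$, which acts on it by the sign character of $\fkS_l$. So taking the coefficient of this vector identifies the weight $(n-l,l)$ subspace of $\mc V^\fkS$ with the $R$-module
\[
\Delta(z_1,\dots,z_l)\cdot\C[\bm z]^{\fkS_l\times\fkS_{n-l}} .
\]
Under this identification, $e_{21}[r_1]\cdots e_{21}[r_l]v^+$ becomes $\det(z_j^{r_i})_{i,j=1}^l$.

In $\mc F_l(P)$, the relation $fg=P$ just expresses the free generators $\sigma_1(\bm z),\dots,\sigma_n(\bm z)$ of $R$ through the $f_i,g_j$. Hence $\mc F_l(P)=\C[f_i,g_j]$. This $R$-algebra is $\C[\bm z]^{\fkS_l\times\fkS_{n-l}}$, via $f=\prod_{j\le l}(x-z_j)$ and $g=\prod_{j>l}(x-z_j)$. By Lemma \ref{lem:LT} with $\psi=P$, the above determinants with $0\le r_1<\dots<r_l\le n-1$ form an $R$-basis of the weight space. This is (c).

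Now let $l\le n-1$. The coefficients of $c(x)$ act as the power sums of $\bm z$, which generate $R$. So Corollary \ref{cor:key} identifies $\mc B_l$ with $\mc F_l(P'/n)$, and $\mc M_l$ with its regular representation. The relation $nfg=P'$ says exactly that $\sigma_i(\bm z)=\vSi_i$ for $1\le i\le n-1$. Setting $\vSi_n=\sigma_n(\bm z)$, we get $\mc F_l(P'/n)=\mc O_l$ as $R$-algebras. Let $\eta_l\colon\mc O_l\to\mc B_l$ be the resulting isomorphism.

By \eqref{eq:Tf}, the series $P(x)\mc T(x)$ corresponds to $P'f'/f=nf'g$. Hence $\eta_l(G_i)=B_{i+2}$, and the other $B_i$ are constants. The operators $B_i$ and $\sigma_j(\bm z)$ generate $\mc B_l$, so the $G_i$ and $\vSi_j$ generate $\mc O_l$. This gives uniqueness. Both $G_i$ and $B_{i+2}$ are homogeneous of degree $i$, and both $\vSi_j$ and $\sigma_j(\bm z)$ are homogeneous of degree $j$. So $\eta_l$ is graded, which proves (i).

Finally, \eqref{eq:triangular} gives
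\[
\mathfrak u_l=n^{l+1}e_{12}\,\theta_{-1}\theta_0\cdots\theta_{l-1}v^+=n^{l+1}\theta_0\cdots\theta_{l-1}v^+ .
\]
Thus $\mathfrak u_l$ corresponds to the non-zero constant $n^{l+1}\in\mc O_l$. Since $\mathfrak u_l$ has degree $l(l+1)/2$, part (ii) follows.
\end{proof}

\end{document}
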